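# Pointwise multipliers of Calderón–Lozanovskiĭ spaces without the Fatou property

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the multiplier space $M(E_{\varphi_1},E_\varphi)$ for every Banach ideal space $E$ and all Young functions, with absolute constants. If $\varphi^{-1}\approx\varphi_1^{-1}\varphi_2^{-1}$, it equals $G_{\varphi_2}$ for an explicit extension $G$ of $E$ that depends only on $E$ and $\varphi_1$. This removes the Fatou assumption from a theorem of Kolwicz, Leśnik and Maligranda. We also characterize the Banach ideal spaces for which their conjecture $M(E_{\varphi_1},E_\varphi)=E_{\varphi\ominus\varphi_1}$ is true. Some of these spaces have no equivalent norm with the Fatou property. For other spaces $E$, the multiplier space need not be of the form $X_{\varphi\ominus\varphi_1}$ for any Banach ideal space $X$.

## 1. Introduction and preliminaries

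The study of multipliers between Orlicz spaces goes back to Ando [3] and O'Neil [12]. Maligranda and Nakai [11] identified them under a relation between the inverses of three Young functions. Kolwicz, Leśnik and Maligranda [7] carried this result over to Calderón–Lozanovskiĭ spaces built on a space with the Fatou property. Here we determine the multipliers when no such property is assumed.

Let $(\Omega,\Sigma,\mu)$ be a complete $\sigma$-finite measure space. Relations between functions are understood almost everywhere. Throughout, $E\subset L^0$ is a Banach ideal space containing a strictly positive function $e_0$. For any Banach ideal space $X$, we put $\|x\|_X=\infty$ if $x$ is a measurable function, possibly with infinite values, that does not belong to $X$. An equality of spaces includes equivalence of norms, and $\equiv$ denotes equality of norms.

The norm of $E$ is *order semicontinuous* if $0\le x_n\uparrow x\in E$ implies $\|x_n\|_E\to\|x\|_E$. This holds for order continuous spaces, and it implies that $E$ embeds isometrically in its second Köthe dual $E''$. If the implication holds without the assumption $x\in E$, then $E$ has the *Fatou property*. The space $E''$ always has this property, and $E$ has it exactly when $E\equiv E''$ (see [5]).

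A *Young function* is a convex, left-continuous function $\varphi:[0,\infty)\to[0,\infty]$ with $\varphi(0)=0$ that is not identically $0$ or $\infty$ on $(0,\infty)$. For Young functions $\varphi,\varphi_1,\varphi_2$, we denote the right-continuous inverses by $\rho,\rho_1,\rho_2$. They are finite, continuous, concave and non-decreasing on $[0,\infty)$, and positive on $(0,\infty)$. For finite $u,s\ge0$,
$$\varphi(u)\le s\iff u\le\rho(s),\tag{1}$$
and hence, by continuity of $\rho$,
$$0<s\le\varphi(u)\ \Longrightarrow\ \rho(s)\le u.\tag{2}$$

The *Calderón–Lozanovskiĭ space* $E_\varphi$ is given by the norm
$$\|x\|_{E_\varphi}=\inf\{\lambda>0:\|\varphi(|x|/\lambda)\|_E\le1\}=\inf\{\lambda>0:|x|\le\lambda\rho(e),\ e\in E_+,\ \|e\|_E\le1\}.$$
For $\varphi(u)=u^2$ we write $E^{(2)}$. We abbreviate
$$M=M(E_{\varphi_1},E_\varphi)=\{x\in L^0:xE_{\varphi_1}\subset E_\varphi\},$$
and give $M$ the operator norm. We also put
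$$h(s)=\frac{\rho(s)}{\rho_1(s)}\quad(s>0),\qquad h(0)=0,\qquad T_xy=\varphi(|x|\rho_1(y))\quad(y\in L^0_+).$$
The map $T_x$ is non-decreasing and acts pointwise. By convexity,
$$\|x\|_M<\varepsilon\le1,\quad e\in E_+,\quad\|e\|_E\le1\ \Longrightarrow\ \|T_xe\|_E\le\varepsilon.\tag{3}$$

We write $f\prec g$ if $f\le Cg$ for some constant $C$, and $f\approx g$ if $f\prec g\prec f$. These relations are considered in three settings:

- (A) for all arguments;
- (B) for large arguments, when $L^\infty\subset E$;
- (C) for small arguments, when $E\subset L^\infty$.

The main result of [7] (Theorems 2 and 5 and Corollary 4) says that, in each setting, $\rho\approx\rho_1\rho_2$ implies $M=E_{\varphi_2}$, provided $E$ has the Fatou property. The arXiv version of [7] ends by conjecturing that $M=E_{\varphi\ominus\varphi_1}$ for every Banach ideal space $E$. Here
$$(\varphi\ominus\varphi_1)(u)=\sup\{\varphi(uv)-\varphi_1(v):v\ge0,\ \varphi_1(v)<\infty\}$$
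is Ando's function.

With a truncation of the supremum where needed, this formula was proved for Orlicz sequence spaces by Djakov and Ramanujan [4], and for Orlicz and Musielak–Orlicz spaces by Leśnik and Tomaszewski [8, 9]. The closest work to the present one is that of Kiwerski and Tomaszewski [6], who settled the case of rearrangement invariant spaces. The Fatou property is part of their definition of such spaces. Schep [13] observed that the related cancellation law for pointwise products fails without it.

The plan is as follows. Section 2 introduces two extensions $E\subset E^{[\varphi_1]}\subset\widehat E$. In Section 3 we compute the norm of $M$ within a factor $2$, with no assumption on $E$, $\varphi_1$ or $\varphi$ (Theorem 1). In Section 4 we deduce that, for every $E$,
$$\rho\approx\rho_1\rho_2\quad\Longrightarrow\quad M=(E^{[\varphi_1]})_{\varphi_2}$$
(Theorem 2). Even for a separable symmetric space, the new base can differ from both $E$ and $E''$. Section 5 gives the correct form of Ando's formula for a class that contains all spaces with order semicontinuous norm (Theorem 3). In Section 6 we find necessary and sufficient conditions on $E$ for the conjecture (Theorem 4). The final example shows that no choice of base space makes Ando's formula valid in the generality of Theorem 1.

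## 2. On two extensions of a Banach ideal space

Let $J$ be an order ideal of $L^0$ containing $E$. For a measurable function $z$, put
$$\|z\|_{E^J}=\sup\{\|u\|_E:u\in J,\ 0\le u\le|z|\},$$
and let $E^J$ be the set where this quantity is finite. We need two cases:
$$\widehat E=E^{E},\qquad E^{[\varphi_1]}=E^{J_1},\quad\text{where } J_1=\{u\in L^0:\rho_1(|u|)\in E_{\varphi_1}\}.$$
The set $J_1$ is an ideal containing $E$, because $\rho_1$ is non-decreasing and subadditive. The space $\widehat E$ is the maximal normed extension of Abramovich [1].

**Lemma 1.** *(i) $E^J$ is a Banach ideal space, and the inclusions $E\subset E^J\subset\widehat E$ are isometric. Moreover, $\|u\|_{E^J}=\|u\|_E$ for $u\in J$, so that $J\cap E^J=E$.*

*(ii) If $y\in L^0_+$, then $\|y\|_{\widehat E}=\sup\{\|y\chi_A\|_E:y\chi_A\in E\}$.*

*Proof.* (i) Testing with $|z|\wedge ne_0$ shows that elements of $E^J$ are finite almost everywhere. The triangle inequality follows from the Riesz decomposition property, and the equalities of norms follow from the definition.

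To prove completeness, let $z_n\ge0$ and $\|z_n\|_{E^J}\le4^{-n}$. Suppose that $u\in J$ and $0\le u\le\sum_{n>m}z_n$. Then $u\le\sup_{n>m}2^nz_n$, so $u\le\sum_{n>m}(u\wedge2^nz_n)$. The last series converges in $E$. Hence $\|\sum_{n>m}z_n\|_{E^J}\le2^{-m}$, and completeness follows.

(ii) Suppose that the supremum, say $c$, is finite. Let $u\in E$, $0\le u\le y$, and put $A_n=\{u>2^{-n}y\}$. Then $y\chi_{A_n}\in E$ and
$$u\le y\chi_{A_m}+\sum_{n\ge m}2^{-n}y\chi_{A_{n+1}}.$$
Thus $\|u\|_E\le(1+2^{1-m})c$ for all $m$. The opposite inequality is clear. ∎

Since $E$ is a closed ideal of $\widehat E$, we have
$$0\le g\le u_n+z_n,\quad u_n\in E,\quad\|z_n\|_{\widehat E}\to0\ \Longrightarrow\ g\in E.\tag{4}$$

**Proposition 1.** *(i) If the norm of $E$ is order semicontinuous, then $\widehat E\equiv E''$.*

*(ii) Let $\varphi_1$ be finite and satisfy the $\Delta_2$-condition, either for all arguments or for large arguments with $L^\infty\subset E$. Then $E^{[\varphi_1]}=\widehat E$.*

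*(iii) Let $L^\infty\subset E$, let $\varphi_1$ be finite, and suppose that $\varphi_1(cu)/\varphi_1(u)\to\infty$ as $u\to\infty$ for some $c>1$. Then $E^{[\varphi_1]}=E$. Moreover, $\|\rho_1(z)\|_{E_{\varphi_1}}\le c$ whenever $z\ge0$ and $\|z\|_{\widehat E}\le1$.*

*Proof.* (i) Use the isometric embedding $E\subset E''$, the Fatou property of $E''$, and $|z|\wedge ne_0\uparrow|z|$.

(ii) If $\rho_1(u)\le K\rho_1(e)$, then $u\le\varphi_1(K\rho_1(e))$. The right side is at most $Ce$ in the first case and $C(e+1)$ in the second. Hence $J_1=E$.

(iii) The function $e=\varphi_1(\rho_1(z)/c)$ satisfies $e\le z$. It also satisfies $e\le C_\varepsilon+\varepsilon z$ for every $\varepsilon>0$. By (4), $e\in E$ and $\|e\|_E\le1$. This proves the estimate and shows that $\widehat E\subset J_1$. Now apply Lemma 1(i). ∎

Let $w:\Omega\to(0,\infty]$ be the lattice supremum of the unit ball of $E$. By $\sigma$-finiteness, it is the supremum of a sequence from that ball. This gives the following facts.

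- (W1) If $\|z\|_{\widehat E}\le1$, then $|z|\le w$.
- (W2) If $y\in L^0_+$ and $y<w$, then $\Omega$ is a countable union of sets $A$ with $\|y\chi_A\|_E\le1$.
- (W3) $M(E,L^\infty)=\{0\}$ if and only if $w=\infty$.

## 3. On the norm of the space $M(E_{\varphi_1},E_\varphi)$

Call $y\in L^0_+$ *critical* if
$$1\le\|y\|_E\le\infty\qquad\text{and}\qquad\|\rho_1(y)\|_{E_{\varphi_1}}\le2.$$
This notion does not involve $\varphi$. Every $y\in E_+$ with $1\le\|y\|_E\le2$ is critical, and every critical function belongs to $J_1$. Define
$$N(x)=\sup\{\lambda\ge0:\lambda h(y)\le|x|\text{ for some critical }y\},$$
$$N_0(x)=\sup\{\lambda\ge0:\lambda h(y)\le|x|\text{ for some }y\in E_+\text{ with }\|y\|_E=1\}.$$
The Calderón–Lozanovskiĭ norm is defined by pointwise majorants of $|x|$, whereas $N$ and $N_0$ use minorants. In this respect the next theorem resembles the Collatz–Wielandt formulas for order-preserving maps (cf. [2]). The function $h$ need not be monotone.

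**THEOREM 1.** *For every Banach ideal space $E$, all Young functions $\varphi_1,\varphi$ and every $x\in L^0$,*
$$\tfrac12N(x)\le\|x\|_M\le2N(x).$$
*If $E^{[\varphi_1]}=\widehat E$, in particular if $E=\widehat E$ or if $\varphi_1$ satisfies the $\Delta_2$-condition for all arguments, then*
$$N_0(x)\le\|x\|_M\le2N_0(x).$$

The following lemma replaces the passage to monotone limits.

**Lemma 2.** *Let $0\le y_0\le u\in L^0$ and $\|y_0\|_E<1$. Put $y_{n+1}=u\wedge\varphi_1(2\rho_1(y_n))$. Then $y_n\le y_{n+1}\le u$ and*
$$\rho_1(y_n)\ge2^n\rho_1(y_0)\quad\text{on }\{y_n<u\}.$$
*Moreover, either some $y_n$ is critical or $\|y_n\|_E<1$ for all $n$.*

*Proof.* By (1), $\varphi_1(2\rho_1(s))\ge s$, so the sequence is non-decreasing. Where $y_{n+1}<u$, (1) gives $\rho_1(y_{n+1})\ge2\rho_1(y_n)$, and the displayed inequality follows. By (2), $\rho_1(y_{n+1})\le2\rho_1(y_n)$ everywhere. Hence the first $y_n$ with $\|y_n\|_E\ge1$, if there is one, is critical. ∎

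*Proof of Theorem 1.* Let $y\in L^0_+$, $\|y\|_E\ge1$ and $A=\{y>0\}$. We claim that $\|\rho(y)\chi_A\|_{E_\varphi}\ge1$. Otherwise there are $\theta<1$ and $e\in E_+$ with $\|e\|_E\le1$ such that
$$\rho(y)<\theta\rho(e)\le\rho(\theta e)\quad\text{on }A.$$
This gives $y\le\theta e$, a contradiction. If now $\lambda h(y)\le|x|$, then $\lambda\rho(y)\chi_A\le|x|\rho_1(y)$. Thus $\lambda\le\|x\|_M\|\rho_1(y)\|_{E_{\varphi_1}}$, which proves both lower estimates.

For the upper estimates, assume either that $N(x)<1$, or that $N_0(x)<1$ and $E^{[\varphi_1]}=\widehat E$. By homogeneity it suffices to prove $\|x\|_M\le2$. Write $T=T_x$, and call $v\in L^0_+$ *admissible* if $h(v)\le|x|$. In both cases no admissible function has $E$-norm $1$. By (2), a function $v\in L^0_+$ is admissible whenever $y\le v\le Ty$ on $\{v>0\}$ for some $y\in L^0_+$.

Suppose that $y\in E_+$, $\|y\|_E<1$ and $y\le Ty$ on a set $A$. Then
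$$u\in E,\quad0\le u\le\chi_ATy\ \Longrightarrow\ \|u\|_E<1.\tag{5}$$
Indeed, the functions $(y\chi_A)\vee\theta u$, $0\le\theta\le1$, are admissible. Their norm is continuous in $\theta$, is less than $1$ at $\theta=0$, and never equals $1$. In particular, (5) gives $\|\chi_ATy\|_{\widehat E}\le1$.

Fix $e\in E_+$ with $\|e\|_E<1$. Put $A=\{Te>e\}$ and $z=\chi_ATe$. Then $\|z\|_{\widehat E}\le1$, and we must show that $z\in E$.

Apply Lemma 2 with $y_0=e\chi_A$ and $u=z$. All the $y_n$ are admissible, so in the first case none is critical. In the second case a critical $y_n$ would belong to $J_1\cap\widehat E=E$, contrary to (5). Hence $\|y_n\|_E<1$ for all $n$.

On $A$ we have $y_n\le Te\le Ty_n$, so $\|\chi_ATy_n\|_{\widehat E}\le1$. On $\{y_n<z\}$, Lemma 2 and convexity give $z\le2^{-n}Ty_n$. Therefore
$$z\le y_n+2^{-n}\chi_ATy_n,$$
and $z\in E$ by (4). It follows that $\|Te\|_E\le\|e+z\|_E\le2$, whence $\|x\rho_1(e)\|_{E_\varphi}\le2$. Every element of the open unit ball of $E_{\varphi_1}$ is dominated by such a function $\rho_1(e)$. ∎

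## 4. On the equality $M(E_{\varphi_1},E_\varphi)=(E^{[\varphi_1]})_{\varphi_2}$

**THEOREM 2.** *Let $E$ be any Banach ideal space, let $\varphi,\varphi_1,\varphi_2$ be Young functions, and put $G=E^{[\varphi_1]}$. In each of the settings (A), (B), (C):*

*(i) if $\rho_1\rho_2\prec\rho$, then $G_{\varphi_2}\hookrightarrow M(E_{\varphi_1},E_\varphi)$;*

*(ii) if $\rho\prec\rho_1\rho_2$, then $M(E_{\varphi_1},E_\varphi)\hookrightarrow G_{\varphi_2}$.*

*Consequently, $\rho\approx\rho_1\rho_2$ implies $M(E_{\varphi_1},E_\varphi)=G_{\varphi_2}$.*

*Proof.* Put $s_0=1/(2\|\chi_\Omega\|_E)$ in setting (B), and $s_0=0$ otherwise. Put $s_1=2\|w\|_\infty$ in setting (C), and $s_1=\infty$ otherwise. By continuity and positivity, the assumed inequality holds with some constant $C$ on $R=(0,\infty)\cap[s_0,s_1]$.

If $y$ is critical, then $\bar y=y\wedge s_1$ is critical and $h(\bar y)\le2h(y)$. This needs proof only in setting (C). If $\bar y\ne y$, then $\bar y>w$ on a set of positive measure, so $\|\bar y\|_E>1$. The inequality for $h$ follows from $\rho_1(y)\le2\rho_1(w)\le2\rho_1(s_1)$.

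(i) Let $|x|\le\rho_2(z)$, where $z\ge0$ and $\|z\|_G\le1$. Suppose that $\lambda h(y)\le|x|$ with $y$ critical and $\lambda>8C$. Where $\bar y\in R$,
$$0<\rho_2(\bar y)\le2Ch(y)<\tfrac14\rho_2(z)\le\rho_2(z/4).$$
Thus $\bar y\le s_0+z/4$ everywhere. Since $\bar y\in J_1$, we get $\|\bar y\|_E=\|\bar y\|_G\le3/4$, a contradiction. Hence $N(x)\le8C$, and Theorem 1 applies.

(ii) Let $\|x\|_{G_{\varphi_2}}>2$. By convexity, $\|\varphi_2(|x|)\|_G>2$. So there is $u\in J_1$ with $0\le u\le\varphi_2(|x|)$ and $\|u\|_E>2$. After replacing $u$ by $u\chi_{\{u\ge s_0\}}$, we still have $\|u\|_E>1$.

Choose $n$ and $e\in E_+$ with $\|e\|_E<1/2$ and $\rho_1(u)\le2^n\rho_1(e)$. Apply Lemma 2 to $y_0=u\wedge(e+s_0)$. On $\{y_{n+1}<u\}$ we would have
$$\rho_1(u)\ge2^{n+1}\rho_1(e)\ge2\rho_1(u)>0.$$
Therefore $y_{n+1}=u$, and some $y=y_k$ is critical. The non-zero values of $\bar y$ lie in $R$, so (2) gives $h(\bar y)\le C|x|$. Thus $N(x)\ge1/C$. By homogeneity and Theorem 1,
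$$\|x\|_{G_{\varphi_2}}\le2CN(x)\le4C\|x\|_M\quad\text{for all }x.\qquad∎$$

If $E$ has the Fatou property, then $G\equiv E$, and we recover Theorems 2 and 5 of [7]. We can also say exactly how far that assumption can be weakened if the conclusion is left unchanged.

**Corollary 1.** *The implication $\rho\approx\rho_1\rho_2\Rightarrow M=E_{\varphi_2}$ holds for all triples of Young functions if and only if $E=\widehat E$. For $\varphi_1$ as in Proposition 1(iii), for example $\varphi_1(u)=\exp(u)-1$, it holds for every $E\supset L^\infty$.*

*Proof.* In both cases $G=E$. For the converse in the first assertion, Theorem 2 gives $M(E^{(2)},E)=(\widehat E)^{(2)}$. ∎

**Example 1.** Let $E$ be the closure of $L^\infty$ in $L^{2,\infty}[0,1]$, with norm $\sup_t t^{1/2}x^{**}(t)$. This is a separable symmetric space with $\widehat E=E''=L^{2,\infty}$. Put
$$a_j=4^{j^2},\qquad b_j=\sqrt{a_ja_{j+1}},\qquad r(s)=\sum_{j\ge1}\frac{\min(s,a_j)}{\sqrt{a_j}}.$$
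For $j\ge2$ we have $r(s)\le2\sqrt{a_{j-1}}+2s/\sqrt{a_j}$. The concave functions $\rho_1(s)=\sqrt{r(s)}$ and $\rho(s)=\sqrt{s\,r(s)}$ are inverses of Young functions, and Theorem 2 gives $M=G^{(2)}$.

Take pairwise disjoint sets $A_j,B_j$ of measures $a_j^{-2},b_j^{-2}$. Both $z_a=\sum a_j\chi_{A_j}$ and $z_b=\sum b_j\chi_{B_j}$ lie in $E''\setminus E$. Since $r(b_j)\le4r(a_j)$ and $\sum a_j\chi_{B_j}\in E$, we have $z_b\in J_1$. Hence $z_b\notin G$.

On the other hand, let $0\le u\le z_a$ and $r(u)\le Kr(e)$ with $e\in E_+$. On $A_j$, $j\ge2$, we get
$$u\le\sqrt{a_j}\,r(u)\le2K(b_{j-1}+e).$$
As $\sum_{j\ge2}b_{j-1}\chi_{A_j}\in E$, it follows that $u\in E$. Thus $z_a\in G$, and
$$E^{(2)}\subsetneq M\subsetneq(E'')^{(2)}.$$
Moreover, $M$ is neither $E_\eta$ nor $(E'')_\eta$ for any Young function $\eta$. The norms of characteristic functions would force $\eta^{-1}(s)\approx\sqrt s$ for large $s$, which the strict inclusions exclude.

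## 5. On the description of multipliers by Ando's function

We now drop all relations between the Young functions. For $n\ge1$, define
$$\psi_n(t,u)=\sup\{\varphi(uv)-n\varphi_1(v):v\ge0,\ \varphi_1(v)<w(t)\},\qquad\psi=\psi_1.$$
If $w=\infty$, then $\psi_n=\varphi\ominus(n\varphi_1)$. Truncations of this kind appear in [4, 6, 9]. We write $\psi_n(|x|)$ for the function $t\mapsto\psi_n(t,|x(t)|)$. For a Banach ideal space $X$, the Banach ideal space $X_\psi$, possibly trivial, has the norm $\inf\{\lambda>0:\|\psi(|x|/\lambda)\|_X\le1\}$.

By (1),
$$\psi_n(t,u)=\sup\{\varphi(u\rho_1(s))-ns:s\in\mathbb Q,\ 0<s<w(t)\}.\tag{6}$$
So $\psi_n(|x|)$ is measurable. Monotonicity and left-continuity give
$$T_xy\le ny+\psi_n(|x|)\qquad(y\in L^0_+,\ y\le w).\tag{7}$$
Whenever we choose a rational number at each point, we take the first suitable one in a fixed enumeration. The resulting function is then measurable.

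Let $0<\varepsilon\le1/2$. An *$\varepsilon$-jump* of $E$ is a function $y\in E_+$ such that
$$y\le\varepsilon w,\qquad1<\|y\|_E\le2,\qquad\|y\chi_A\|_E\notin(\varepsilon,1]\quad\text{for all }A\in\Sigma.$$
For such $y$, the sets $A$ with $\|y\chi_A\|_E\le1$ are closed under finite unions. Together with (W2), this gives two properties.

- (J1) In every finite partition of $\Omega$, the restriction of $y$ to one of the parts is an $\varepsilon$-jump.
- (J2) There are sets $\Omega_k\uparrow\Omega$ with $\|y\chi_{\Omega_k}\|_E\le\varepsilon$.

By (J2), a space with order semicontinuous norm has no jumps at all.

For a non-increasing sequence $(z_n)$ in $\widehat E_+$, we write $z_n\downarrow0\pmod E$ if its infimum in the quotient lattice $\widehat E/E$ is zero. Explicitly, every $g\in\widehat E_+$ with $(g-z_n)_+\in E$ for all $n$ must belong to $E$. Put
$$\nu(x)=\inf\{\lambda>0:\|\psi(|x|/\lambda)\|_{\widehat E}\le1\ \text{ and }\ \psi_n(|x|/\lambda)\downarrow0\pmod E\}.$$

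**THEOREM 3.** *Let $\varphi_1,\varphi$ be Young functions and $G=E^{[\varphi_1]}$.*

*(i) For every $E$, we have $\|x\|_M\le2\nu(x)$ and $\|x\|_M\le2\|x\|_{G_\psi}$.*

*(ii) If $E$ has no $\delta$-jumps for some $\delta\in(0,1/2]$, then*
$$\delta\,\nu(x)\le\|x\|_M\le2\nu(x)\qquad(x\in L^0).$$
*For an order semicontinuous norm one can take $\delta=1/2$.*

The next lemma uses a device from [4, 8]: for a nearly extremal function in Ando's supremum, a bound by $1$ improves itself to a smaller bound.

**Lemma 3.** *Let $\|x\|_M<\varepsilon\le1/2$.*

*(i) If $u\in L^0_+$ and $u<\psi(|x|)$ on $\{u>0\}$, then there is $y\in L^0_+$ with $y\ge u$ and*
$$y\le\varepsilon w,\qquad h(y)<|x|\ \text{ on }\{y>0\}.\tag{8}$$

*(ii) If $y\in L^0_+$ satisfies (8), then $\|y\chi_A\|_E\notin(\varepsilon,1]$ for all $A$. If also $\|y\|_{\widehat E}>1$, then $y\chi_A/c$ is an $\varepsilon$-jump for some $A\in\Sigma$ and $c\ge1$.*

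*Proof.* (i) On $\{u>0\}$, use (6) to choose $0<s<w$ with $T_xs>s+u$. Put $s=0$ elsewhere, and let $y=s+u$. By (W2) and (3), $T_xs\le\varepsilon w$, so $y\le\varepsilon w$. By (1), $\rho(y)<|x|\rho_1(s)\le|x|\rho_1(y)$ on $\{y>0\}$.

(ii) By (1), $y\le T_xy$. So $\|y\chi_A\|_E\le1$ implies
$$\|y\chi_A\|_E\le\|T_x(y\chi_A)\|_E\le\varepsilon.$$
If $\|y\|_{\widehat E}>1$, then $m=\inf\{\|y\chi_A\|_E:\|y\chi_A\|_E>1\}$ is finite by Lemma 1(ii). Take $c=\max(1,2m/3)$ and a set $A$ with $1<\|y\chi_A\|_E<4m/3$. Every restriction of $y\chi_A$ has norm either at most $\varepsilon$ or in $(c,2c]$. ∎

*Proof of Theorem 3.* Write $T=T_x$, $z_n=\psi_n(|x|)$ and $z=z_1$.

(i) Let $e\in E_+$ and $\|e\|_E\le1$. If $\nu(x)<1$ or $\|x\|_{G_\psi}<1$, then (7) gives $\|Te\|_{\widehat E}\le2$. It remains to check that $Te\in E$.

In the first case this follows from $(Te-z_n)_+\le ne$. In the second, put $A_n=\{\rho_1(z)\le n\rho_1(e)\}$. Then $z\chi_{A_n}\in J_1\cap G=E$. Outside $A_n$, convexity, (W1) and (7) give $Te\le Tz/n\le2z/n$. Hence $Te\le e+z\chi_{A_n}+2z/n$, and (4) applies.

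(ii) Let $\|x\|_M<\delta$. If $u\in E$, $0\le u\le z$ and $0<\theta<1$, then Lemma 3 applied to $\theta u$ gives $\|\theta u\|_E\le1$. Thus $\|z\|_{\widehat E}\le1$.

Now let $g\in\widehat E_+$ with $(g-z_n)_+\in E$ for all $n$. We must show that $g\in E$. Replacing $g$ by $g\wedge z$, we may assume that $g\le z$. For $n\ge2$, put $D_n=\{z_n>g/2\}$. Then
$$g\chi_{\Omega\setminus D_n}\le2(g-z_n)_+\in E.$$
On $D_n$, choose $0<s_n<w$ with $Ts_n>ns_n+g/2$. Since $Ts_n\le s_n+z$, we have $s_n\le z/(n-1)$ there. Put $s_n=\infty$ outside $D_n$, and define
$$e=g\wedge\Big(e_0+\inf_{n\ge2}s_n\Big).$$
Then $e\le g\chi_{\Omega\setminus D_n}+e_0+z/(n-1)$ for every $n\ge2$. So $e\in E$ by (4), and $\|e\|_E\le1$.

At a point where $e<g$, we have $e>s_n$ for some $n$, and hence $Te>g/2$. Therefore $g\le e+2Te$, and $g\in E$ by (3). This proves $\nu(x)\le1$. ∎

**Corollary 2.** *Suppose that $E$ has no $\delta$-jumps for some $\delta$. Then $G_\psi\hookrightarrow M\hookrightarrow(\widehat E)_\psi$. Moreover, for every Young function $\varphi$:*

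*(i) if $E^{[\varphi_1]}=\widehat E$, then $M=(\widehat E)_\psi$;*

*(ii) under the assumptions of Proposition 1(iii), $M=E_\psi$;*

*(iii) if $E$ is order continuous, then $x\in M$ if and only if, for some $\lambda>0$,*
$$\psi(|x|/\lambda)\in E''\quad\text{and}\quad\operatorname{dist}_{E''}\big(\psi_n(|x|/\lambda),E\big)\to0.$$

*Proof.* The inclusions and (i) follow directly from Theorem 3.

(ii) Let $\|x\|_M<\min(\delta,1/c)$, with $c$ as in Proposition 1(iii). Lemma 3 gives $y\ge\psi(|x|)/2$ with $y\le T_xy$ and $\|y\|_{\widehat E}\le1$. By Proposition 1(iii), $\|x\rho_1(y)\|_{E_\varphi}<1$. Hence $T_xy\in E$, and so $\psi(|x|)\in E$.

(iii) We show that $z_n\downarrow0\pmod E$ is equivalent to $\operatorname{dist}(z_n,E)\to0$. Sufficiency follows from (4). Conversely, suppose that all the distances exceed some $c>0$, and put $\Omega_k=\{z_1\le ke_0\}$. By the Fatou property of $E''$, there are $k_1<k_2<\dots$ such that $g_n=z_n\chi_{\Omega_{k_{n+1}}\setminus\Omega_{k_n}}$ has norm greater than $c$. By order continuity, $g=\sum g_n\notin E$. However, $g\le z_1$ and $(g-z_n)_+\le k_ne_0$ for all $n$. ∎

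## 6. On the equality $M(E_{\varphi_1},E_\varphi)=E_{\varphi\ominus\varphi_1}$

Let $K\subset\mathbb N$. A family $(y_n)_{n\in K}$ is a *separated family of jumps* if each $y_n$ is a $2^{-n}$-jump and there are sets $R_n\subset\mathbb R$ such that
$$\log_2y_n\in R_n\ \text{ on }\{y_n>0\},\qquad\operatorname{dist}(R_n,R_m)\ge\max(n,m)\quad(n\ne m).$$

**THEOREM 4.** *Let $E$ be a Banach ideal space.*

*(i) The equality $M(E_{\varphi_1},E_\varphi)=E_{\varphi\ominus\varphi_1}$ holds for all Young functions if and only if*

- *(a) $M(E,L^\infty)=\{0\}$,*
- *(b) $E=\widehat E$, and*
- *(c) $E$ has no separated family of jumps indexed by $\mathbb N$.*

*(ii) The equality $M(E_{\varphi_1},E_\varphi)=E_\psi$ holds for all Young functions, with equivalence constants independent of these functions, if and only if $E=\widehat E$ and $E$ has no $\delta$-jumps for some $\delta\in(0,1/2]$.*

We first turn jumps into counterexamples. The next lemma also shows that the assumption of Theorem 3(ii) is necessary for an estimate uniform in the Young functions.

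**Lemma 4.** *Let $(y_n)_{n\in K}$ be a separated family of jumps and let $\varphi_1(u)=u^2$. Then there are a Young function $\varphi$ and functions $x_n$, $n\in K$, with*
$$\|x_n\|_M\le4,\qquad\|x_n\|_{(\widehat E)_\psi}\ge2^{n/12}/6.$$

*Proof.* By (J1), we may assume that $k_n=\lfloor\log_2y_n\rfloor$ lies in one residue class modulo $n$ on $\{y_n>0\}$. Thus $k_n$ takes values in a set $S_n\subset\mathbb Z$, where the sets $S_n$ are disjoint and distinct points $k\in S_n$, $k'\in S_m$ satisfy $|k-k'|\ge\max(n,m)$. This includes the case $n=m$.

Let $H:\mathbb R\to\mathbb R$ be continuous, with slope $-1$ on every interval $[k,k+n/3]$, $k\in S_n$, and slope $1$ elsewhere. If $k\in S_n$, and $k'\in S_m$ is the next point of $\bigcup_jS_j$, then
$$H(k'+m/3)=H(k)+(k'-k)-2n/3-m/3\ge H(k).$$
By induction,
$$H(r)\ge H(k)\qquad(k\in S_n,\ r\ge k+2n/3).\tag{9}$$

Put $h_0(s)=2^{H(\log_2s)/4}$ and $h_0(0)=0$. The function $\sqrt s\,h_0(s)$ is increasing, unbounded and quasi-concave. Its least concave majorant $\rho$ exceeds it by a factor of at most $2$ (see [10]). So $\rho$ is the inverse of a Young function $\varphi$, and $h_0\le h\le2h_0$.

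Let $v_n=2^{k_n}\chi_{\{y_n>0\}}$ and $x_n=h_0(v_n)$. Note that $v_n\le y_n\le2v_n$.

Suppose that $y\ge0$, $\|y\|_E=1$ and $2h(y)\le x_n$. On $\{y>0\}$ we then have $H(\log_2y)\le H(k_n)-4$. Since $H$ is $1$-Lipschitz, (9) shows that at each such point either $y\le v_n/16$ or
$$16v_n\le y\le2^{2n/3}v_n.$$
Let $A$ be the set where the second alternative holds. Then $\|y_n\chi_A\|_E\le1/8$, and hence $\|y_n\chi_A\|_E\le2^{-n}$. It follows that $\|y\|_E\le1/8+2^{-n/3}<1$, a contradiction. So $N_0(x_n)\le2$, and Theorem 1 gives $\|x_n\|_M\le4$.

Next suppose that $z=\psi(x_n/\lambda)$ satisfies $\|z\|_{\widehat E}\le1$. Then $z<y_n$ on a set of positive measure. On that set, put $s=2^{n/3}v_n\le w$. By (7) and (1),
$$x_n\le\lambda\frac{\rho(s+z)}{\rho_1(s)}\le3\lambda h(s)\le6\lambda h_0(s)=6\lambda\,2^{-n/12}x_n.$$
Thus $\lambda\ge2^{n/12}/6$. ∎

*Proof of Theorem 4.* (ii) If $E=\widehat E$, then $\nu(x)=\|x\|_{E_\psi}$. So sufficiency follows from Theorem 3.

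For necessity, take $\varphi_1(u)=u^2$, $\varphi(u)=u$, and $z\ge0$ with $\|z\|_{\widehat E}\le1$. By Theorem 2, $\sqrt z\in M$. Since $z\le w$, we have $\psi(\sqrt z/\lambda)=z/(4\lambda^2)$ for $\lambda\ge1$. Thus the equality $M=E_\psi$ for this one pair already gives $E=\widehat E$. Lemma 4, applied with $K=\{n\}$, then excludes $2^{-n}$-jumps for large $n$.

(i) *Necessity.* For $\varphi_1(u)=u$ and $\varphi(u)=u^2$, we have $E_{\varphi\ominus\varphi_1}=\{0\}$. But $w^{-1/2}\in M$, since $e^2/w\le e$ for non-negative $e$ in the unit ball of $E$. Hence $w=\infty$. This is (a), and it gives $\psi=\varphi\ominus\varphi_1$ for every pair. Condition (b) follows as in (ii), and (c) follows from Lemma 4.

*Sufficiency.* Assume (a) and (b). By Theorem 3(i), $E_\psi\subset M$. Suppose that $x_0\in M\setminus E_\psi$ for some pair of Young functions. We construct a separated family of jumps in three steps. Put $h_*(s)=\inf_{r\ge s}h(r)$ for $s>0$.

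$1^\circ$. *The function $h_*$ is positive.* Since $M\ne\{0\}$, there are $a>0$ and $A$ with $0<\mu(A)<\infty$ and $\|a\chi_A\|_M<1/2$. If $h_*$ vanished somewhere, there would be $s_j\to\infty$ with $h(s_j)<a$. By Lemma 3(ii), the sets $B\subset A$ with $\|s_j\chi_B\|_E\le1$ are closed under finite unions. By (W2), one of them, say $B_j$, satisfies $\mu(A\setminus B_j)<2^{-j-1}\mu(A)$. Then $\bigcap_{j\ge1}B_j$ has positive measure while its characteristic function has norm zero, which is impossible.

We can therefore put $D=h/h_*$. Concavity of $\rho$ and $\rho_1$ shows that multiplying the argument by $c\ge1$ changes $h$, and hence $h_*$, by a factor of at most $c$. Consequently,
$$D(2^r)\le4^{|r-r'|}D(2^{r'})\qquad(r,r'\in\mathbb R).\tag{10}$$

$2^\circ$. *For each $\varepsilon\in(0,1/2]$, there are an $\varepsilon$-jump $v$ and a finite constant $C_\varepsilon$ such that*
$$1/(2\varepsilon)\le D(v)\le C_\varepsilon\quad\text{on }\{v>0\}.$$
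Let $x$ be a non-zero multiple of $x_0$ with $\|x\|_M<\varepsilon$. Then $\psi(|x|)\notin E=\widehat E$. So Lemma 3(i) provides $y$ satisfying (8) with $\|y\|_{\widehat E}>1$.

At each point where $y>0$, replace $y$ by a rational $y'\ge y$ with $h(y')<\min(|x|,2h_*(y))$. Condition (8) is preserved because $w=\infty$. Since $h_*$ is non-decreasing, we may thus assume that $D(y)\le2$ on $\{y>0\}$. Lemma 3(ii) gives an $\varepsilon$-jump $v=y\chi_A/c$, and (10) gives $D(v)\le2c^2$ on its support.

On the set $B=\{v>0,\ D(v)<1/(2\varepsilon)\}$ we have
$$2\varepsilon h(v)\le h_*(v)\le h(y)\le|x|.$$
By Theorem 1, $N(x)<2\varepsilon$, so $v\chi_B$ is not critical. Since $\|v\chi_B\|_E\le2$, this forces $\|v\chi_B\|_E<1$. By (J1), $v\chi_{\Omega\setminus B}$ is the required jump.

$3^\circ$. Choose $\varepsilon_n\le2^{-n}$ inductively so that $1/(2\varepsilon_n)\ge4^nC_{\varepsilon_m}$ for all $m<n$. Take the corresponding jumps from $2^\circ$, and put
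$$R_n=\{r\in\mathbb R:1/(2\varepsilon_n)\le D(2^r)\le C_{\varepsilon_n}\}.$$
By (10), $\operatorname{dist}(R_n,R_m)\ge n$ for $m<n$. This contradicts (c). ∎

Proposition 1(i) and (J2) now give a converse to the use of the Fatou property in earlier work.

**Corollary 3.** *Let the norm of $E$ be order semicontinuous. Then the conjecture of [7] holds for $E$ if and only if $E$ has the Fatou property and $M(E,L^\infty)=\{0\}$.*

Without semicontinuity, the Fatou property is not necessary.

**Example 2.** Write a function on $\mathbb N\times[0,1]$ as $x=(x_k)$. Let $F_n$ be $\ell^\infty(L^1[0,1])$ with the equivalent norm
$$\sup_k\|x_k\|_1+n\limsup_k\|x_k\|_1,$$
and let $E=(\bigoplus_nF_n)_{\ell^\infty}$. Each $F_n$ equals $\widehat{F_n}$, so $E=\widehat E$.

For every $m$, each $y\in E_+$ splits into $m$ disjoint parts of norm $\|y\|_E/m$. Hence $w=\infty$ and there are no $1/2$-jumps. Thus the conjecture holds for $E$ with absolute constants. However, the constant function $1$ is an increasing limit of functions of norm one and does not belong to $E$. So no equivalent norm on $E$ has the Fatou property.

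**Example 3.** On $\mathbb N\times[0,1]$, consider the space $F$ and the seminorm $q$ given by
$$\|x\|_F=\sup_k\|x_k\|_{L^k},\qquad q(x)=\sup_{1\le p<\infty}\limsup_k\|x_k\|_{L^p}\le\|x\|_F.$$
The space $F$ has the Fatou property. If the measures of the sections of $A$ tend to zero, then Hölder's inequality gives $q(x\chi_A)=0$ for all $x\in F$. Otherwise $q(\chi_A)=1$.

Given $c_n>0$, let $F_n$ be $F$ with the norm
$$c_n^{-1}\max\big(4^{-n-1}\|x\|_F,\ q(x)\big).$$
Let $E$ be the $\ell^1$-sum of countably many copies of each $F_n$, carried by disjoint sets $\Omega_{n,i}$, $n,i\ge1$. Then $w=\infty$ and $E=\widehat E$. Each function $2c_n\chi_{\Omega_{n,i}}$ is a $4^{-n}$-jump.

(a) *If $c_n=1$, the conjecture holds for $E$, but not with uniform constants.*

By Theorem 4, it suffices to show that every jump $y$ takes values in $(1,3]$ on a set of positive measure, since this implies (c). The tails of $y$ in the $\ell^1$-sum have small norm. So by (J1) we may assume that $y$ is carried by one set $\Omega_{n,i}$. By (J2) and the Fatou property of $F$, we have $4^{-n-1}\|y\|_F\le1/2$. Hence $1<q(y)\le2$. This forces $q(\chi_{\{y>3\}})=0$, and therefore $q(y\chi_{\{y\le3\}})>1$. The claim follows.

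(b) *If $c_n=2^{n^2}$, there are Young functions such that $M(E_{\varphi_1},E_\varphi)\ne X_{\varphi\ominus\varphi_1}$ for every Banach ideal space $X$.*

Let $H$ be continuous, with slope $1$ on $[n^2-n/2,n^2]$, slope $-1$ on $[n^2,n^2+n/2]$ for $n\ge1$, and slope $1/2$ elsewhere. Take $\varphi_1(u)=u^2$, and obtain $h_0$ and $\varphi$ from $H$ as in Lemma 4. Put $x_{n,i}=h_0(c_n)\chi_{\Omega_{n,i}}$.

We have $H(r)\ge H(n^2)$ for $r\ge n^2+3n/2$. Suppose that $y\ge0$, $\|y\|_E=1$ and $2h(y)\le x_{n,i}$. Then $y\le c_n/16$ outside a set $A\subset\Omega_{n,i}$ on which $16c_n\le y\le2^{3n/2}c_n$. Necessarily $q(\chi_A)=0$, so
$$\|y\|_E\le\tfrac1{16}+2^{3n/2}4^{-n-1}<1.$$
This contradiction and Theorem 1 give $\|x_{n,i}\|_M\le4$.

Let $n$ be even and $m=2^{n/2}$. The function $y=(c_n/m)\sum_{i\le m}\chi_{\Omega_{n,i}}$ has norm one and satisfies $h(y)\le2m^{-1/4}\sum_{i\le m}x_{n,i}$. Hence
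$$\Big\|\sum_{i\le m}x_{n,i}\Big\|_M\ge\tfrac12m^{1/4}.\tag{11}$$

On the other hand, by (1) and (6), $(\varphi\ominus\varphi_1)(u)\le z$ is equivalent to
$$u\le\sigma(z):=\inf_{s>0}\frac{\rho(s+z)}{\rho_1(s)}.$$
The quotient is at least $h(s+z)$, and it is at most $2h(s)$ when $s\ge z$. Thus $h_*\le\sigma\le2h_*$ on $(0,\infty)$. The function $r\mapsto\inf_{r'\ge r}H(r')$ has only the slopes $0$ and $1/2$. It follows that $\sigma(mz)\le4m^{1/8}\sigma(z)$.

Now let $f_1,\dots,f_m$ be disjoint elements of the open unit ball of $X_{\varphi\ominus\varphi_1}$, and put $z_i=(\varphi\ominus\varphi_1)(|f_i|)$. Then
$$\Big|\sum_if_i\Big|\le\sigma\Big(\sum_iz_i\Big)\le4m^{1/8}\sigma\Big(\frac1m\sum_iz_i\Big).$$
So $\|\sum_if_i\|_{X_{\varphi\ominus\varphi_1}}\le4m^{1/8}$. Comparing with (11) as $n\to\infty$, we conclude that $M\ne X_{\varphi\ominus\varphi_1}$.
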